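\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nodal and Singular Sets with Square Dini Coefficients]{Nodal and Singular Sets for Broken Quasilinear Equations with Square Dini Coefficients}
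\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nodal set of weak solutions to
\[
\ddiv(a_+\nabla u^+-a_-\nabla u^-)=0,
\]
where $a_+$ and $a_-$ are proportional elliptic matrices whose modulus of continuity satisfies only $\int_0^1\omega(r)^2\,dr/r<\infty$. Solutions need not be Lipschitz, and blow-ups need not be unique. We prove that all strata of the nodal set are rectifiable, and obtain Minkowski estimates for their quantitative versions. If the doubling index at the unit scale is at most $N$, and the integral is small in terms of $N$, then the nodal set has $(n-1)$-dimensional measure at most $CN$, and the singular set has $(n-2)$-dimensional measure at most $CN^2$. The last estimate is deduced, by a semicontinuity theorem, from a recent result for harmonic functions. Both powers of $N$ are optimal, and so is the condition on $\omega$: for every modulus violating it, these measures can fail to be $\sigma$-finite. The results are new for linear equations as well.
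\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:intro}

We study the size of the nodal set $Z(u)=\{u=0\}$, and of its singular part $\cS(u)$, for weak solutions to the broken quasilinear equation
\begin{equation}\label{eq:main}
\ddiv(a_+\nabla u^+-a_-\nabla u^-)=0\quad\text{in }B_1\subset\R^n.
\end{equation}
Here $u^\pm=\max\{\pm u,0\}$, and the uniformly elliptic matrices $a_\pm$ satisfy $a_-=\kappa a_+$ for a scalar function $\kappa$. A nodal point is singular if $u$ vanishes there with order greater than one.

S.~Kim \cite{Kim} treated \eqref{eq:main} for coefficients with a Dini modulus of continuity $\omega$. He showed that the singular points of finite order lie on countably many $C^1$-manifolds of dimension at most $n-2$. He also proved that $\cH^{n-1}(Z(u)\cap B_{1/2})\leq CN$, if the frequency is at most $N$ on every ball and $\omega(1)$ is small in terms of $N$. No measure estimate for $\cS(u)$ is given there.

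Our aim is to find the exact regularity under which these sets have the expected size. It turns out to be the square Dini condition,
\begin{equation}\label{eq:sqDini}
\int_0^1\omega(r)^2\,\frac{dr}{r}<\infty.
\end{equation}
For $\omega(r)=|\log r|^{-s}$ near $r=0$, this means $s>\frac12$ in place of $s>1$. The main result (Theorem \ref{theorem:meas}) states that if $0<\norm{u}_{L^2(B_1)}\leq 2^N\norm{u}_{L^2(B_{1/2})}$ with $N\geq 1$, and the integral in \eqref{eq:sqDini} is small in terms of $N$, then
\begin{equation}\label{eq:intro}
\cH^{n-1}(Z(u)\cap B_{1/2})\leq CN,\qquad \cH^{n-2}(\cS(u)\cap B_{1/2})\leq CN^2,
\end{equation}
where $C$ depends only on the dimension and the ellipticity. Both powers are optimal. With no smallness or doubling assumption, \eqref{eq:sqDini} implies that every stratum of the nodal set is rectifiable (Theorem \ref{theorem:sing}). Conversely, for \emph{every} modulus that violates \eqref{eq:sqDini}, there are uniformly doubling solutions whose nodal set, or singular set if $n\geq3$, does not have $\sigma$-finite measure (Theorem \ref{theorem:sharp}). The positive results need \eqref{eq:sqDini} only in a mean sense, and only at nodal points. In particular, the coefficients may be discontinuous, and they need only be asymptotically proportional along $Z(u)$.

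Below the Dini regime the gradient may be unbounded, and the approximating polynomials may rotate indefinitely. Hence neither the $C^1$-comparison of nodal sets nor the uniqueness of blow-ups is available. Our first observation is that they can be avoided. Passing from one dyadic scale to the next is a perturbed power iteration for the dilation operator on harmonic functions, and a perturbation of size $\omega$ lowers the Rayleigh quotient by at most $C\omega^2$ (Lemma \ref{lemma:rayleigh}). This gives a monotone frequency under \eqref{eq:sqDini}. Its decrements control the squared distance of the strata from planes.

The second ingredient is a short convolution argument that turns such control into a measure bound, with an arbitrarily small loss in the constant (Proposition \ref{proposition:chain}). We use it to show that the measure of the singular set, weighted by $(d-1)^2$ at points of order $d$, is upper semicontinuous as the coefficients become constant (Proposition \ref{proposition:usc}). The second estimate in \eqref{eq:intro} then follows from the weighted bound for harmonic functions in the recent preprint of Foster, Greilhuber, Jiang and Wang \cite{FGJW}. That preprint is used only to obtain the power $N^2$ when $n\geq3$.

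Let us review the earlier work. Equation \eqref{eq:main} describes a jump of conductivity across a level set, and its nodal sets were analysed for H\"older coefficients by Kim, Lee and Shahgholian \cite{KLS}. For linear equations, the classical results on nodal sets are \cite{HS,Lin,HL}, and those on singular and critical sets are \cite{Han,HHL,HHHN}. The quadratic bound was conjectured by Lin \cite{Lin}; for harmonic functions it was obtained up to a logarithmic factor by Shen and Zhuge \cite{SZ}, and then in \cite{FGJW}. Minkowski estimates of codimension two were proved by Naber and Valtorta \cite{NV1} for Lipschitz coefficients, and by Huang and Jiang \cite{HJ} for H\"older coefficients.

The closest results are those of Jiang and Wang \cite{JW}. For linear equations, and assuming doubling on all balls, they prove Minkowski estimates for the nodal set under Dini mean oscillation, and for the critical set under Dini continuity. They also give an example with continuous coefficients whose nodal set has infinite length. Wang and Zhu \cite{WZ} treat singular sets for Dini coefficients with a potential. These conditions on the leading coefficients are all stronger than ours (Remark \ref{remark:E}). On the other hand, we do not consider critical sets or lower order terms. Our smallness threshold and Minkowski constants come from compactness, whereas \cite{NV1,HJ,JW} give explicit constants for critical sets.

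We borrow several ideas. The quantitative strata come from \cite{CNV}. Cone splitting, induction on the drop of a monotone quantity, and the control of Jones' numbers by that drop follow Naber and Valtorta \cite{NV1,NV2}. Almost monotonicity by harmonic approximation appears in \cite{HJ,JW}; the point here is the quadratic error. Proposition \ref{proposition:chain} is a variant of the Reifenberg theorems of \cite{Toro,NV2,ENV}. Condition \eqref{eq:sqDini} itself is familiar from quasiconformal maps \cite{Car,ABL}, which also supply our examples, and from elliptic measure \cite{FJK}.

Section \ref{section:notation} fixes the notation. Section \ref{section:double} contains the monotonicity formula, and Section \ref{section:density} the convolution argument. We study the strata in Section \ref{section:sing}, prove \eqref{eq:intro} in Section \ref{section:meas}, and construct the examples in Section \ref{section:sharp}.

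\section{Notation and Standing Assumption}\label{section:notation}

Throughout, $n\geq2$, $\lambda\in(0,1)$ and $r_j=2^{-j}$. Balls are open, $tB$ is the concentric dilate of a ball $B$, and $B_r(E)$ is the $r$-neighbourhood of a set $E$. Planes are affine. A set is $k$-rectifiable if countably many $k$-dimensional $C^1$-manifolds cover it up to an $\cH^k$-null set; for $k=0$ this means countable. A modulus of continuity is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(0+)=0$ and $\omega(r)/r$ is nonincreasing. We put $\omega(r)=\omega(1)$ for $r>1$.

The standing assumption is that $a_\pm$ are measurable and symmetric, with
\[
\lambda I\leq a_\pm\leq\lambda^{-1}I\quad\text{in }B_1.
\]
A solution is a weak solution $u\in W^{1,2}(B_1)$ to \eqref{eq:main}. It solves the linear equation whose matrix is $a_+$ on $\{u>0\}$ and $a_-$ elsewhere. Hence Caccioppoli's inequality, local boundedness and the De Giorgi--Nash estimate apply.

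Let $\cA$ be the compact set of constant pairs $(A,\kappa)$ with $A$ symmetric, $\lambda I\leq A\leq\lambda^{-1}I$ and $\lambda^2\leq\kappa\leq\lambda^{-2}$. Write $[u]_\kappa=u^+-\kappa u^-$. When $(a_+,a_-)=(A,\kappa A)$, equation \eqref{eq:main} says that $[u]_\kappa$ is $A$-harmonic, that is, $\ddiv(A\nabla[u]_\kappa)=0$. We measure the deviation from this case by
\begin{align*}
\alpha(x,r)^2&=\min_{(A,\kappa)\in\cA}\frac1{r^n}\int_{B_r(x)\cap B_1}\big(|a_+-A|^2+|a_--\kappa A|^2\big),\\
\cE(x)&=\int_0^\infty\alpha(x,r)^2\,\frac{dr}r.
\end{align*}
All our hypotheses on the coefficients are stated in terms of these quantities.

\begin{remark}\label{remark:E}
Suppose that $a_-=\kappa a_+$. If $a_\pm$ have modulus of continuity $\omega$, then the pair $(a_+(x),\kappa(x))$ shows that
\begin{equation}\label{eq:E-omega}
\alpha(x,r)\leq C\omega(r),\qquad \cE(x)\leq C\int_0^1\omega(r)^2\,\frac{dr}r,
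\end{equation}
with $C=C(n)$. In general, if $B_r(x)\subset B_1$, we may use the pair $(a_+(z),\kappa(z))$ and average over $z\in B_r(x)$. This bounds $\alpha(x,r)$ by the $L^2$ mean oscillation of $a_\pm$. As $a_\pm$ are bounded, $\alpha(x,r)^2$ is at most a constant times their $L^1$ mean oscillation. Thus Dini mean oscillation also gives $\cE<\infty$.
\end{remark}

For $B_r(x)\subset B_1$, put
\[
M(x,r)=r^{-\frac n2}\norm{u}_{L^2(B_r(x))},\qquad u_{x,r}=\frac{u(x+r\,\cdot)}{M(x,r)}\quad\text{if }M(x,r)>0.
\]
The function $u_{z,\rho}$ is a solution in $B_1$ for the rescaled coefficients. If $\cE'$ is the quantity associated with these, then for $x\in B_\rho(z)$,
\begin{equation}\label{eq:E-scale}
\cE'\Big(\frac{x-z}\rho\Big)\leq\min\Big\{\cE(x),\ 2\int_0^{4\rho}\alpha(x,r)^2\,\frac{dr}r\Big\},
\end{equation}
because $B_r(x)\cap B_\rho(z)$ is independent of $r$ for $r\geq2\rho$. Given $N\geq1$, we denote by $\cF_N$ the class of solutions, each taken with its own coefficients, such that
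\[
0<\norm{u}_{L^2(B_1)}\leq2^N\norm{u}_{L^2(B_{1/2})}.
\]

The vanishing order and the singular set are
\[
d(x)=\liminf_{r\to0}\frac{\log M(x,r)}{\log r},\qquad \cS(u)=\{x\in Z(u):d(x)>1\},
\]
and $\cS_\infty(u)=\{d=\infty\}$. For Dini coefficients, $\cS(u)$ is the singular set of \cite{Kim}, by \cite[Theorem 5.1]{Kim}. H\"older continuity gives $d>0$ on $Z(u)$.

A \emph{cone} of degree $d\geq1$ is a function $U$ such that $[U]_\kappa$ is a nonzero homogeneous $A$-harmonic polynomial of degree $d$, for some $(A,\kappa)\in\cA$. It is \emph{$k$-symmetric} if it is invariant under translations along a $k$-dimensional subspace. No cone is $n$-symmetric, and a cone is $(n-1)$-symmetric exactly when its degree is one. A \emph{blow-up} at $x$ is a locally uniform limit of $u_{x,r}$ along a sequence $r\to0$.

Let $0\leq k\leq n-1$. The stratum $\cS^k(u)$ consists of the points of $Z(u)\setminus\cS_\infty(u)$ at which no blow-up is a $(k+1)$-symmetric cone. Given $\eta>0$ and $\rho\geq0$, the quantitative stratum $\cS^k_{\eta,\rho}(u)$ consists of those $x\in Z(u)\cap B_{3/4}$ such that, for every $r\in(\rho,\frac18]$, we have $M(x,r)>0$ and
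\[
\norm{u_{x,r}-U}_{L^2(B_1)}\geq\eta\quad\text{for all $(k+1)$-symmetric cones }U.
\]

\section{Frequency and Doubling Property}\label{section:double}

In this section we construct a monotone frequency. Consider the Hilbert space of harmonic functions in $L^2(B_1)$, with norm $\norm{\cdot}$, and the operator $Dh=h(\cdot/2)$. This space is the orthogonal sum of the spaces of homogeneous harmonic polynomials, and $D=2^{-d}$ in degree $d$. Thus $D$ is self-adjoint, and for $h\neq0$,
\[
R(h)=\frac{\langle Dh,h\rangle}{\norm h^2}\in(0,1].
\]

Fix the least integer $p$ with $K=2^p\geq16/\lambda$, and put $j_0=p+3$. Let $T_A=4(A/\lambda)^{1/2}$, so that $4I\leq T_A\leq\frac K4I$. For $x\in B_{7/8}$ and $j\geq j_0$ we have $Kr_j\leq\frac18$, and we set
\[
\alpha_j(x)=\alpha(x,Kr_j),\qquad M_j(x)=M(x,Kr_j).
\]
Since $\alpha(x,r)^2\leq2^n\alpha(x,s)^2$ for $r\leq s\leq2r$,
\begin{equation}\label{eq:alpha-sum}
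\sum_{j\geq j_0}\alpha_j(x)^2\leq C(n)\,\cE(x).
\end{equation}
Choose a minimising pair $(A,\kappa)$ for $\alpha_j(x)$, in a way that is Borel in $x$. Define
\[
w_{x,j}(z)=[u]_\kappa(x+r_jT_Az),
\]
and let $h_{x,j}$ be the harmonic function in $B_2$ that agrees with $w_{x,j}$ on $\partial B_2$. If $h=h_{x,j}\neq0$, put
\[
F_j(x)=-\log_2R(h),\qquad \e_j(x)=\alpha_j(x)+\frac{\norm{Dh-R(h)h}}{\norm h}.
\]

\begin{theorem}\label{theorem:double}
There are positive constants $\delta_0$, $N_1$, $c$, $C$ and $C_1$, depending only on $n$, $\lambda$ and $N$, with the following property. Let $u\in\cF_N$, $x\in B_{7/8}$, $\cE(x)\leq\delta_0$ and $j\geq j_0$.
\begin{enumerate}[(i)]
\item We have $u_{x,r}\in\cF_{N_1}$ for $0<r\leq\frac18$, and $cM_j(x)\leq\norm{h_{x,j}}\leq CM_j(x)$.
\item The quantity $W_j(x)=F_j(x)+C_1\sum_{l\geq j}\alpha_l(x)^2$ lies in $[0,C]$, and
\begin{equation}\label{eq:monotone}
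W_j(x)-W_{j+1}(x)\geq c\,\e_j(x)^2.
\end{equation}
\item There is a homogeneous harmonic polynomial $P_{x,j}$, of degree at most $C$, with $\norm{h_{x,j}-P_{x,j}}\leq C\e_j(x)\norm{h_{x,j}}$.
\item The lower limit defining $d(x)$ is a limit. It is an integer, and equals $\lim_{j\to\infty}W_j(x)$.
\end{enumerate}
\end{theorem}

The square in \eqref{eq:sqDini} comes from the following inequality, which has no term linear in $e$.

\begin{lemma}\label{lemma:rayleigh}
Let $\norm h=1$, $R=R(h)$ and $g=Dh-Rh$. If $h'=Dh+e$ with $\norm e\leq R/2$, then $\norm{h'}\geq R/2$ and
\[
R(h')-R\geq\frac R4\norm g^2-\frac4R\norm e^2.
\]
\end{lemma}

\begin{proof}
From $R\leq\norm{Dh}\leq1$ we get $R/2\leq\norm{h'}\leq2$. Write $h'=Rh+(g+e)$. Since $(D-R)h=g\perp h$ and $D\geq0$,
\begin{align*}
\langle(D-R)h',h'\rangle&=2R\langle g,g+e\rangle+\langle(D-R)(g+e),g+e\rangle\\
&\geq2R\langle g,g+e\rangle-R\norm{g+e}^2=R\big(\norm g^2-\norm e^2\big).
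\end{align*}
Divide by $\norm{h'}^2$.
\end{proof}

\begin{lemma}\label{lemma:apprx}
There is $C_0=C_0(n,\lambda)\geq1$ such that for every solution, every $x\in B_{7/8}$ and every $j\geq j_0$,
\begin{gather}
\norm{h_{x,j}}\leq C_0M_j(x),\qquad M_{j+p}(x)\leq C_0\norm{h_{x,j}}+C_0\alpha_j(x)M_j(x),\label{eq:size}\\
\norm{h_{x,j+1}-Dh_{x,j}}\leq C_0\alpha_j(x)M_j(x).\label{eq:step}
\end{gather}
If also $y\in B_{7/8}\cap B_{2r_j}(x)$, and $\xi=T_A^{-1}(y-x)/r_j$ with $A$ the matrix chosen for $\alpha_j(x)$, then $|\xi|\leq\frac12$ and
\begin{equation}\label{eq:shift}
\norm{h_{y,j}-h_{x,j}(\xi+\cdot)}\leq C_0\big(\alpha_j(x)+\alpha_j(y)\big)\big(M_j(x)+M_j(y)\big).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:main} reads
\[
\ddiv(A\nabla[u]_\kappa)=\ddiv\big((A-a_+)\nabla u^+-(\kappa A-a_-)\nabla u^-\big).
\]
As $x+r_jT_AB_2\subset B_{Kr_j/2}(x)$, the Cauchy--Schwarz and Caccioppoli inequalities give $\Delta w_{x,j}=\ddiv f$ in $B_2$, with $\norm f_{L^1(B_2)}\leq C\alpha_j(x)M_j(x)$. Let $\varphi\in W_0^{1,2}(B_2)$ solve $-\Delta\varphi=\operatorname{sign}(w_{x,j}-h_{x,j})$. Then $|\nabla\varphi|\leq C(n)$, and so
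\begin{equation}\label{eq:L1}
\norm{w_{x,j}-h_{x,j}}_{L^1(B_2)}=\int_{B_2}f\cdot\nabla\varphi\leq C\alpha_j(x)M_j(x).
\end{equation}
Local boundedness of $u$ gives $\sup_{B_2}|w_{x,j}|\leq CM_j(x)$ and $M_{j+p}(x)=M(x,r_j)\leq C\norm{w_{x,j}}_{L^1(B_1)}$. Now \eqref{eq:size} follows from the maximum principle and \eqref{eq:L1}.

Next, let $(A,\kappa),(A',\kappa')\in\cA$. Differentiating along the segment from $T_A$ to $T_{A'}$, and using Caccioppoli's inequality, we find for $B_{Kr}(z)\subset B_1$ that
\[
\norm{[u]_\kappa(z+rT_A\cdot)-[u]_{\kappa'}(z+rT_{A'}\cdot)}_{L^1(B_2)}\leq C\big(|A-A'|+|\kappa-\kappa'|\big)M(z,Kr).
\]
By the triangle inequality in $L^2(B_{r_j}(x))$, the pairs chosen for $\alpha_j(x)$ and $\alpha_{j+1}(x)$ differ by at most $C\alpha_j(x)$. Likewise, those chosen for $\alpha_j(x)$ and $\alpha_j(y)$ differ by at most $C(\alpha_j(x)+\alpha_j(y))$. Apply the last display with $(z,r)=(x,r_{j+1})$ and $(z,r)=(y,r_j)$, and use \eqref{eq:L1}. This proves \eqref{eq:step} and \eqref{eq:shift} with the norm of $L^1(B_{3/2})$ on the left. The functions there are harmonic in $B_{3/2}$, so interior estimates complete the proof.
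\end{proof}

When we deal with a sequence $u_i$, quantities evaluated at points with index $i$ always refer to $u_i$ and its coefficients.

\begin{lemma}\label{lemma:compact}
Let $u_i\in\cF_N$ with $\norm{u_i}_{L^2(B_1)}=1$, and suppose that $\cE(x_i)\to0$ for some $x_i\in B_1$. Along a subsequence, $u_i\to U$ locally uniformly in $B_1$, where $H=[U]_\kappa$ is $A$-harmonic for some $(A,\kappa)\in\cA$, and
\begin{equation}\label{eq:H-double}
0<\norm H_{L^2(B_1)}\leq\lambda^{-2}2^N\norm H_{L^2(B_{1/2})}.
\end{equation}
If $y_i\in B_{7/8}$, $y_i\to y$ and $j\geq j_0$, then $h_{y_i,j}\to H(y+r_jT_A\cdot)$ uniformly in $B_2$.
\end{lemma}

\begin{proof}
Since $\alpha(x_i,2)^2\leq n\cE(x_i)$, the coefficients converge along a subsequence to some $(A,\kappa A)$ in $L^2(B_1)$. By the interior estimates, we may assume that $u_i\to U$ locally uniformly, and that $\nabla u_i^\pm\to\nabla U^\pm$ weakly in $L^2_{loc}$. We can therefore pass to the limit in \eqref{eq:main} and in the doubling inequality. The pairs chosen for $\alpha_j(y_i)$ tend to $(A,\kappa)$, so $w_{y_i,j}\to H(y+r_jT_A\cdot)$ uniformly in $\overline{B_2}$. The limit is harmonic, and the maximum principle gives the last assertion.
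\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:double}]
We drop $x$ from the notation and write $R_j=R(h_j)$. The function $H$ in Lemma \ref{lemma:compact} vanishes on no open set. Arguing by contradiction, we thus find $\gamma>0$ and $\Lambda_0$, depending only on $n$, $\lambda$ and $N$, such that for all small $\delta_0$,
\[
R_{j_0}\geq2\gamma,\qquad 0<M_j\leq\Lambda_0\norm{h_j}\quad\text{for }j_0\leq j<j_0+p.
\]
Put $\Lambda=\max\{\Lambda_0,2C_0(2/\gamma)^p\}$. We claim that if $\delta_0$ is small, then for all $j\geq j_0$,
\begin{equation}\label{eq:induction}
h_j\neq0,\qquad R_j\geq\gamma,\qquad M_j\leq\Lambda\norm{h_j}.
\end{equation}

By \eqref{eq:alpha-sum} we may assume that $C_0\Lambda\alpha_l\leq\gamma/2$ for all $l$. Suppose that \eqref{eq:induction} holds up to the index $j$. For $j_0\leq l\leq j$, \eqref{eq:step} and Lemma \ref{lemma:rayleigh} give
\begin{equation}\label{eq:R-step}
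\norm{h_{l+1}}\geq\frac\gamma2\norm{h_l},\qquad R_{l+1}-R_l\geq\frac\gamma4(\e_l-\alpha_l)^2-\frac{4C_0^2\Lambda^2}\gamma\alpha_l^2.
\end{equation}
Summing, we get $R_{j+1}\geq2\gamma-C\delta_0\geq\gamma$. If $j+1<j_0+p$, the last part of \eqref{eq:induction} is already known for $j+1$. Otherwise, \eqref{eq:size} at the index $l=j+1-p$ gives
\[
M_{j+1}\leq2C_0\norm{h_l}\leq2C_0(2/\gamma)^p\norm{h_{j+1}}.
\]
This proves the claim.

By \eqref{eq:size}, \eqref{eq:induction} and \eqref{eq:R-step}, we have $0<M_j\leq CM_{j+1}$, and (i) follows. Part (ii) follows from \eqref{eq:R-step}, since the logarithm is increasing and bi-Lipschitz on $[\gamma,1]$. For (iii), let $2^{-d}$ be an eigenvalue of $D$ nearest to $R_j$, and let $P_{x,j}$ be the component of $h_j$ of degree $d$. Then $d\leq C$. All other eigenvalues are at distance at least $\gamma/3$ from $R_j$, which gives the estimate.

Finally, (ii) shows that $W_j$ and $F_j$ have a common limit $d$, and that $\e_j\to0$. Hence $2^{-d}$ belongs to the spectrum of $D$, and $d$ is an integer. Since $\norm{h_{j+1}-R_jh_j}\leq C\e_j\norm{h_j}$, we have $\norm{h_{j+1}}/\norm{h_j}\to2^{-d}$. Together with (i), this proves (iv).
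\end{proof}

We close the section by describing limits at small scales. For a nonzero $A$-harmonic polynomial $H$, put
\[
F^H_m(z)=-\log_2R\big(H(z+r_mT_A\cdot)\big),\qquad z\in\R^n,\ m\in\Z.
\]
Let $V(H)$ be the set of points about which $H$ is homogeneous, that is, where its vanishing order is $\deg H$. By Lemma \ref{lemma:rayleigh} with $e=0$, $F_m^H(z)$ is nonincreasing in $m$, and $F_m^H(z)=F_{m+1}^H(z)$ if and only if $z\in V(H)$. It tends to $\deg H$ as $m\to-\infty$, and to the vanishing order at $z$ as $m\to\infty$.

Subtracting Euler's identities at two points shows that $V(H)$, if nonempty, is a plane along which $H$ is invariant. If $d=\deg H\geq2$, then $\dim V(H)\leq n-2$. In the case of equality, $H=\re(x_1+\ii x_2)^d$ in suitable affine coordinates, and so $\cS(H)=V(H)$.

\begin{lemma}\label{lemma:blowup}
Let $u_i\in\cF_N$, $x_i\in B_{3/4}$, $\cE(x_i)\leq\delta_0$ and $j_i\to\infty$. Suppose that $\alpha_{j_i+m}(x_i)\to0$ for every $m\in\Z$. Along a subsequence, $(u_i)_{x_i,r_{j_i}}\to U$ locally uniformly in $\R^n$, where $H=[U]_\kappa$ is a nonzero $A$-harmonic polynomial for some $(A,\kappa)\in\cA$. If $(y_i-x_i)/r_{j_i}\to z$ and $m\in\Z$, then
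\[
\frac{h_{y_i,j_i+m}}{M(x_i,r_{j_i})}\to H(z+r_mT_A\cdot),\qquad F_{j_i+m}(y_i)\to F_m^H(z).
\]
If in addition $\cE(y_i)\to0$, then also $W_{j_i+m}(y_i)\to F_m^H(z)$.
\end{lemma}

\begin{proof}
For each $m$, the difference between the pairs chosen for $\alpha_{j_i}(x_i)$ and $\alpha_{j_i+m}(x_i)$ tends to zero. Hence, along a subsequence, the rescaled coefficients converge to some $(A,\kappa A)$ in $L^2_{loc}(\R^n)$. By Theorem \ref{theorem:double} (i), the rescaled solutions have norm at most $(2t)^{N_1}$ in $L^2(B_t)$, for $1\leq t\leq1/(16r_{j_i})$. We conclude as in Lemma \ref{lemma:compact}, using Liouville's theorem. The last assertion follows from \eqref{eq:alpha-sum}.
\end{proof}

We shall call $H$ a \emph{limit at} $(x_i,j_i)$.

\section{Densities of Almost Flat Measures}\label{section:density}

This section does not involve the equation. We fix $k\in\{0,\dots,n-1\}$, and all constants depend only on $n$.

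For $k\geq1$, take a smooth, radially nonincreasing probability density $\psi$ on $\R^k$ with support $\overline{B_{1/2}}$. Write $\psi_t=t^{-k}\psi(\cdot/t)$, and let $\phi=\psi*\psi_{1/2}*\psi_{1/4}*\cdots$. This is a smooth, radially nonincreasing probability density with support $\overline{B_1}$, and
\begin{equation}\label{eq:refine}
\phi=\psi*\phi_{1/2}.
\end{equation}
Since $|\nabla\phi(z)|\leq C|z|$, we have $\phi(z)=\Phi(|z|^2)$ with $\Phi$ Lipschitz and nonincreasing. For $k=0$, take $\psi=\phi=1$ on $\R^0$ and $\Phi(t)=(1-t)^+$.

For a Radon measure $\mu$ on $\R^n$ and a ball $B=B_r(x)$, define
\begin{align*}
\Theta_\mu(B)&=\frac1{r^k}\int\Phi\Big(\frac{|y-x|^2}{r^2}\Big)\,d\mu(y),\\
\beta_\mu(B)^2&=\min_L\frac1{r^{k+2}}\int_B\dist(y,L)^2\,d\mu(y),
\end{align*}
where $L$ runs over $k$-planes. Then
\begin{equation}\label{eq:Theta}
c\,\mu(\tfrac12B)\leq r^k\Theta_\mu(B)\leq C\mu(B).
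\end{equation}
If $\mu=\cH^k|_L$, then $\Theta_\mu(B)\leq1$, with equality when $x\in L$. A \emph{chain} is a finite or infinite sequence of balls $B^l,B^{l+1},\dots$ such that $B^j$ has radius $r_j$ and $3B^{j+1}\subset3B^j$.

\begin{proposition}\label{proposition:chain}
Let $l\leq j_*\leq\infty$, and let $\mu$ be a finite measure concentrated on a Borel set $G$. Suppose that $\mu(B)\leq\Lambda r_j^k$ for all balls $B$ of radius $r_j$, $l\leq j\leq j_*$. Let $b_j\geq0$ be Borel functions on $G$ with $\sum_{l\leq j<j_*}b_j^2\leq\tau$. Suppose that certain balls of radii $r_j$, $l\leq j<j_*$, are declared good, and that for each good ball $B$ of radius $r_j$ there is a $k$-plane $L$ with
\[
\dist(y,L)\leq b_j(y)r_j\quad\text{for all }y\in G\cap B.
\]
Then every ball $B^l$ of radius $r_l$ begins a chain along which
\[
\Theta_\mu(B^l)\leq\Theta_\mu(B^j)+C\Lambda\sqrt\tau.
\]
This chain either is infinite and consists of good balls, or ends at its first ball that is not good.
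\end{proposition}

The coefficient of $\Theta_\mu(B^j)$ is exactly one, which will be essential in Section \ref{section:meas}. We first treat a single step.

\begin{lemma}\label{lemma:step}
For every finite measure $\nu$ and every ball $B$, there is a ball $B'$ of half the radius such that $3B'\subset3B$ and $\Theta_\nu(B)\leq\Theta_\nu(B')+C\beta_\nu(B)^2$.
\end{lemma}

\begin{proof}
We may assume that $B=B_1(x)$ and $\nu(B)>0$. Let $L$ be a minimising plane, and let $\pi$ be the orthogonal projection onto it. As $L$ contains the barycentre of $\nu|_B$, we have $|x-\pi x|\leq1$. For $z\in L$ we have $|y-z|^2=|\pi y-z|^2+\dist(y,L)^2$. Hence, by \eqref{eq:refine},
\begin{align*}
\Phi(|y-x|^2)&\leq\Phi(|\pi y-\pi x|^2)=\int_L\psi(z-\pi x)\,2^k\Phi(4|\pi y-z|^2)\,d\cH^k(z)\\
&\leq\int_L\psi(z-\pi x)\,2^k\Phi(4|y-z|^2)\,d\cH^k(z)+C\dist(y,L)^2.
\end{align*}
Integrate over $y\in B$ with respect to $\nu$. We find that $\Theta_\nu(B)-C\beta_\nu(B)^2$ is at most an average of $\Theta_\nu(B_{1/2}(z))$ over points with $|z-x|\leq\frac32$. One of these balls serves as $B'$.
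\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:chain}]
We may assume that $\Lambda,\tau>0$. Put
\[
J(y)=\sum_{l\leq j<j_*}r_j^{-k}\int_{B_{4r_j}(y)}b_j^2\,d\mu.
\]
By Fubini's theorem, $\int_{B^l}J\,d\mu\leq C\Lambda\tau\mu(5B^l)\leq C\Lambda^2\tau r_l^k$. Let $\nu$ be the restriction of $\mu$ to $\{J\leq\Lambda\sqrt\tau\}$. Chebyshev's inequality gives
\[
\Theta_\mu(B^l)\leq\Theta_\nu(B^l)+C\Lambda\sqrt\tau.
\]
Apply Lemma \ref{lemma:step} to $\nu$ repeatedly, for as long as the current ball is good. For each ball $B^m$ of the resulting chain,
\[
\Theta_\nu(B^l)\leq\Theta_\nu(B^m)+C\sum_{j=l}^{m-1}r_j^{-k}\int_{B^j}b_j^2\,d\nu.
\]
If the sum is nonzero, let $s$ be the index of its last nonzero term, and choose $y\in B^s$ with $J(y)\leq\Lambda\sqrt\tau$. For $l\leq j\leq s$ we have $y\in3B^j$, and hence $B^j\subset B_{4r_j}(y)$. The sum is therefore at most $J(y)$. Since $\Theta_\nu\leq\Theta_\mu$, the proof is complete.
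\end{proof}

\section{Structure of Singular Set}\label{section:sing}

The results of this section are a structure theorem and its quantitative form.

\begin{theorem}\label{theorem:sing}
Let $u$ be a solution with $\cE<\infty$ at every point of $Z(u)$. At each $x\in Z(u)\setminus\cS_\infty(u)$, the order $d(x)$ is a positive integer, blow-ups exist, and all of them are cones of degree $d(x)$. Consequently,
\[
Z(u)\setminus\cS_\infty(u)=\cS^{n-1}(u),\qquad\cS(u)\setminus\cS_\infty(u)=\cS^{n-2}(u).
\]
Moreover, $\cS^k(u)$ is $k$-rectifiable for each $k=0,\dots,n-1$.
\end{theorem}

\begin{theorem}\label{theorem:strata}
Given $N\geq1$ and $\eta>0$, there are $\delta,C>0$, depending only on $n$, $\lambda$, $N$ and $\eta$, such that for $u\in\cF_N$ and $0\leq k\leq n-1$, the sets
\[
E_\rho=\cS^k_{\eta,\rho}(u)\cap\{\cE\leq\delta\}
\]
satisfy $|B_\rho(E_\rho)|\leq C\rho^{n-k}$ for $0<\rho<1$. The set $E_0$ is $k$-rectifiable, and $\cH^k(E_0\cap B_r(x))\leq Cr^k$ for every ball $B_r(x)$.
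\end{theorem}

\begin{remark}
For Dini coefficients and $k\leq n-2$, \cite[Theorem 5.1]{Kim} covers $\cS^k(u)$ by $C^1$-manifolds with no exceptional null set. For $k\geq1$, Theorem \ref{theorem:sharp} (ii) shows that such a null set is unavoidable for every modulus that is not Dini.
\end{remark}

Constants in this section depend on $n$, $\lambda$, $N$ and $\eta$, and we always take $\delta\leq\delta_0$. The first lemma says that the distance of $E_\rho$ from a plane is linear in $\e_j$.

\begin{lemma}\label{lemma:plane}
There are $q_0>j_0$ and $C$ such that if $\delta\leq1/q_0$, $j\geq q_0$ and $r_j>\rho$, then for every ball $B$ of radius $r_j$ there is a $k$-plane $L$ with
\[
\dist(y,L)\leq C\e_j(y)r_j\quad\text{for all }y\in E_\rho\cap B.
\]
\end{lemma}

\begin{proof}
We first claim that, for $q_0$ large, each $x\in E_\rho$ with $\e_j(x)\leq1/q_0$ admits a $k$-dimensional subspace $V_x$ such that
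\begin{equation}\label{eq:nondeg}
\norm{\xi\cdot\nabla P_{x,j}}\geq q_0^{-1}\dist(\xi,V_x)\norm{h_{x,j}}\quad\text{for all }\xi\in\R^n.
\end{equation}
Let $V_x$ be spanned by eigenvectors for the $k$ smallest eigenvalues of the quadratic form $\norm{\xi\cdot\nabla P_{x,j}}^2/\norm{h_{x,j}}^2$. It suffices that the next eigenvalue be at least $q_0^{-2}$. If this fails along a sequence $q_0\to\infty$, take a limit $H=[U]_\kappa$ at the corresponding points and scales. By Theorem \ref{theorem:double} (iii), $H$ is homogeneous and invariant in $k+1$ independent directions. Also $H(0)=0$. Thus $U$ is a $(k+1)$-symmetric cone, contrary to the definition of $E_\rho$. This proves the claim, and fixes $q_0$.

For $x\in E_\rho\cap B$, let $L_x=x+T_AV_x$, with $A$ the matrix chosen for $\alpha_j(x)$. If $\e_j(x)>1/q_0$, let $L_x$ be any $k$-plane through $x$ instead. We show that
\begin{equation}\label{eq:two-point}
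\dist(y,L_x)\leq C\big(\e_j(x)+\e_j(y)\big)r_j\quad\text{for }y\in E_\rho\cap B.
\end{equation}
We may assume that $\e=\e_j(x)+\e_j(y)$ is small, and that $\norm{h_{x,j}}=1$. By Theorem \ref{theorem:double} (i), the numbers $M_j(x)$, $M_j(y)$ and $\norm{h_{y,j}}$ are comparable to one. With $\xi$ as in \eqref{eq:shift}, that estimate and Theorem \ref{theorem:double} (iii) yield
\[
\norm{P_{y,j}-P_{x,j}(\xi+\cdot)}_{L^2(B_{1/2})}\leq C\e.
\]
The degrees are bounded, so each homogeneous component of this difference has norm at most $C\e$. The norms of $P_{x,j}$ and $P_{y,j}$ are bounded below, so the top component forces them to have the same degree. The next component then gives $\norm{\xi\cdot\nabla P_{x,j}}\leq C\e$. Now \eqref{eq:nondeg} proves \eqref{eq:two-point}.

Finally, let $\e_j(x)$ tend to its infimum over $E_\rho\cap B$, and take for $L$ a limit of the planes $L_x$.
\end{proof}

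The second lemma is a version of the dichotomy in \cite{NV1,NV2}. If the frequency has dropped at one point of the stratum, then it soon drops everywhere nearby, except close to a plane of lower dimension.

\begin{lemma}\label{lemma:drop}
Given $\tau,\sigma>0$, the following holds for all large integers $q$, with $\delta=1/q$. Let $j\geq q$, $r_{j+q}>\rho$ and $t\in\R$. Let $B$ be a ball of radius $r_j$ containing a point $x\in E_\rho$ with $W_{j+1}(x)\leq t-\tau$. Then the set
\[
Y=\{y\in E_\rho\cap B:\ t-1/q<W_{j+q}(y)\leq W_j(y)\leq t\}
\]
lies within distance $\sigma r_j$ of a $(k-1)$-plane. If $k=0$, it is empty.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $q\to\infty$. In each counterexample we can choose $k+1$ points of $Y$, each at distance at least $\sigma r_j$ from the affine span of the preceding ones. The numbers $t$ are bounded, so we may assume that they converge; we denote the limit by $t$ again. Take a limit $H=[U]_\kappa$ at $(x,j)$. The chosen points converge, after rescaling, to affinely independent points $z_0,\dots,z_k$ at which $F_0^H=F_1^H=t$. Hence they belong to $V(H)$, and $\deg H=t$. On the other hand, $H(0)=0$ and $F_1^H(0)\leq t-\tau$, so $0\notin V(H)$.

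Let $P$ be the lowest order term of $H$ at the origin. It is invariant in the directions parallel to $V(H)$. The terms of lowest degree in Euler's identity $(z-z_0)\cdot\nabla H=tH$ give $z_0\cdot\nabla P=0$. As $0\notin V(H)$, the vector $z_0$ is not parallel to $V(H)$. Thus $P$ is invariant in $k+1$ independent directions, and $U_{0,r_m}$ is within $\eta/2$ of a $(k+1)$-symmetric cone for some $m\geq0$. But $u_{x,r_{j+m}}\to U_{0,r_m}$, and $r_{j+m}>\rho$ once $q\geq m$. This contradicts $x\in E_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:strata}]
Let $\tau>0$ and a power of two $\sigma<1$ be small constants, to be chosen below. Take $q\geq q_0$ as in Lemma \ref{lemma:drop}, with $r_q\leq\sigma$, and put $\delta=1/q$. Given $\rho\in(0,1)$, define $j_*$ by $r_{j_*+1}\leq\rho<r_{j_*}$. Let $X$ be a maximal $\rho$-separated subset of $E_\rho$, and let $\mu=\rho^k\cH^0|_X$. We claim that
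\begin{equation}\label{eq:packing}
\mu(B_r(x))\leq Cr^k\quad\text{for all }x\in\R^n,\ r\geq\rho.
\end{equation}
This is clear if $j_*<q$. Otherwise, consider the finite quantity
\[
\Lambda(t)=\sup\big\{r_j^{-k}\mu\big(B_{r_j}(x)\cap\{W_j\leq t\}\big):\ x\in\R^n,\ q\leq j\leq j_*\big\}.
\]

Fix $t$ and $l\in[q,j_*]$. Put $G=X\cap\{W_l\leq t\}$ and $\mu'=\mu|_G$. By monotonicity, $\mu'$ satisfies the growth condition of Proposition \ref{proposition:chain} with $\Lambda=\Lambda(t)$. Call a ball $B$ of radius $r_j$, $j\geq l$, good if $j+q\leq j_*$ and $W_{j+1}>t-\tau$ on $G\cap B$. By Lemma \ref{lemma:plane} and \eqref{eq:monotone}, the proposition applies with
\begin{equation}\label{eq:bj}
b_j=C\e_j\mathbf 1_{\{W_{j+1}>t-\tau\}},\qquad\sum_{j\geq l}b_j^2\leq C\tau\quad\text{on }G.
\end{equation}

Every resulting chain ends at a ball $B$, of radius $r_j$ with $j\leq j_*$, that is not good. If $j+q>j_*$, then $\mu'(B)\leq C_qr_j^k$, since $X$ is separated. Otherwise Lemma \ref{lemma:drop} applies to $B$. The set $Y$ is covered by at most $C\sigma^{1-k}$ balls of radius $\sigma r_j$, so $\mu'(Y)\leq C\sigma\Lambda(t)r_j^k$. On the rest of $G\cap B$ we have $W_{j+q}\leq t-1/q$, and we cover this part by $C_q$ balls of radius $r_{j+q}$. In both cases,
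\[
\Theta_{\mu'}(B)\leq C\sigma\Lambda(t)+C_q\big(1+\Lambda(t-1/q)\big).
\]
Proposition \ref{proposition:chain} now bounds $\Theta_{\mu'}$ on every ball of radius $r_l$. Using \eqref{eq:Theta}, and taking the supremum over $l$, we obtain
\[
\Lambda(t)\leq C(\sqrt\tau+\sigma)\Lambda(t)+C_q\big(1+\Lambda(t-1/q)\big),
\]
where $C$ is independent of $\tau$, $\sigma$ and $q$. We fix $\tau$ and $\sigma$ so that $C(\sqrt\tau+\sigma)\leq\frac12$, and absorb the first term. Since $\Lambda(t)=0$ for $t<0$, and $W_j$ is uniformly bounded, a bounded number of iterations proves \eqref{eq:packing}.

The bound on $|B_\rho(E_\rho)|$ follows at once. Since $E_0\subset E_\rho$, letting $\rho\to0$ also gives $\cH^k(E_0\cap B_r(x))\leq Cr^k$.

It remains to prove rectifiability when $k\geq1$. The function $\cE$ is lower semicontinuous, so $E_0$ is relatively closed in $B_{3/4}$. Let $\nu=\cH^k|_{E_0}$. Lemma \ref{lemma:plane}, Fubini's theorem and \eqref{eq:monotone} give
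\[
\int\sum_{j\geq q}\beta_\nu(B_{r_j}(x))^2\,d\nu(x)\leq C\int\sum_{j\geq q}\e_j^2\,d\nu<\infty.
\]
By the theorem of Azzam and Tolsa \cite{AT}, a Borel set $E$ with $\cH^k(E)<\infty$ is $k$-rectifiable if $\int_0^1\beta_{\cH^k|_E}(B_r(x))^2\,dr/r<\infty$ for $\cH^k$-a.e.\ $x\in E$. This applies to $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sing}]
Let $x\in Z(u)$ with $d(x)<\infty$. There is an integer $N$ such that
\begin{equation}\label{eq:some-scales}
0<\norm u_{L^2(B_{2\rho}(x))}\leq2^N\norm u_{L^2(B_{\rho/4}(x))}
\end{equation}
for arbitrarily small powers of two $\rho$; otherwise, iteration would give $d(x)=\infty$. For such $\rho$, and for a rational point $z\in B_{\rho/4}(x)$, we have $u_{z,\rho}\in\cF_N$. By \eqref{eq:E-scale}, the rescaled value of $\cE$ at $x'=(x-z)/\rho$ tends to zero with $\rho$. Hence Theorem \ref{theorem:double} applies to $u_{z,\rho}$ at $x'$, and $d(x)$ is a positive integer. By Lemma \ref{lemma:blowup}, every sequence of radii tending to zero has a subsequence that produces a blow-up. For dyadic radii, the limit has $F_m^H(0)=d(x)$ for all $m$, so the blow-up is a cone of degree $d(x)$. Other radii differ from dyadic ones by bounded factors, and give the same blow-ups.

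Now let $x\in\cS^k(u)$. There is a rational $\eta>0$ such that, for all small $r$, the function $u_{x,r}$ is at distance at least $\eta$ from all $(k+1)$-symmetric cones. Indeed, otherwise some blow-up would be a limit of such cones, and would itself be $(k+1)$-symmetric. Taking $\rho$ small, we see that $x'$ belongs to the set $E_0$ of Theorem \ref{theorem:strata} for $u_{z,\rho}$, $N$ and $\eta$. There are countably many choices of $(z,\rho,N,\eta)$, so $\cS^k(u)$ is $k$-rectifiable.
\end{proof}

\section{Measure Estimate of Nodal and Singular Sets}\label{section:meas}

We now come to the main result.

\begin{theorem}\label{theorem:meas}
Given $N\geq1$, there is $\delta_N>0$, depending only on $n$, $\lambda$ and $N$, such that if $u\in\cF_N$ and $\cE\leq\delta_N$ on $Z(u)$, then
\begin{gather}
\cH^{n-1}(Z(u)\cap B_{1/2})\leq CN,\label{eq:meas-Z}\\
\cH^{n-2}(\cS(u)\cap B_{1/2})\leq\int_{\cS(u)\cap B_{1/2}}(d(x)-1)^2\,d\cH^{n-2}(x)\leq CN^2,\label{eq:meas-S}
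\end{gather}
where $C$ depends only on $n$ and $\lambda$. If $n=2$, then $\sum_{x\in\cS(u)\cap B_{1/2}}(d(x)-1)\leq CN$. Moreover, for $0<r<1$,
\begin{equation}\label{eq:mink}
|B_r(Z(u)\cap B_{1/2})|\leq C'r,\qquad|B_r(\cS(u)\cap B_{1/2})|\leq C'r^2,
\end{equation}
where $C'$ depends only on $n$, $\lambda$ and $N$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 7.1]{Kim}. First, \eqref{eq:E-omega} gives $\cE\leq C\omega(1)\int_0^1\omega(r)\,dr/r$. Second, the frequency bound assumed there is needed only at the origin. Indeed, suppose that $r\int_{B_r}|\nabla u|^2\leq N\int_{\partial B_r}u^2$ for $r<1$, and put $\varphi(r)=\int_{B_r}u^2$. Then
\[
r\varphi'=n\varphi+2\int_{B_r}u\,x\cdot\nabla u\leq(n+2N)\varphi+\tfrac12r\varphi',
\]
and hence $u\in\cF_{n+2N}$.

The powers of $N$ are optimal, as shown by $\re(x_1+\ii x_2)^m$ and, for $n\geq3$, by $e^{\sqrt2mx_3}\cos mx_1\cos mx_2$. For $n\geq3$ the smallness hypothesis cannot simply be deleted, since nontrivial solutions with H\"older coefficients may vanish on open sets \cite{Mil}.
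\end{remark}

Without smallness we still have the following.

\begin{corollary}\label{corollary:meas}
Let $u$ be a solution with $\cS_\infty(u)=\emptyset$. Suppose that $\alpha(x,r)\leq\omega(r)$ for $x\in Z(u)\cap B_{3/4}$ and $r\leq\frac14$, where $\omega$ is any function satisfying \eqref{eq:sqDini}. Then \eqref{eq:mink} holds with a finite constant $C'$. If $u_{x,r}\in\cF_N$ for all such $x$ and $r$, then $C'$ depends only on $n$, $\lambda$, $N$ and $\omega$.
\end{corollary}

\begin{proof}
By \eqref{eq:some-scales} and \eqref{eq:E-scale}, each $x\in Z(u)\cap\overline{B_{1/2}}$ has a radius $\rho$ such that Theorem \ref{theorem:meas} applies to $u_{x,\rho}$. Finitely many of the balls $B_{\rho/2}(x)$ cover $Z(u)\cap\overline{B_{1/2}}$. Under the last hypothesis, $\rho$ can be chosen in terms of $n$, $\lambda$, $N$ and $\omega$.
\end{proof}

We begin the proof of the theorem by placing the singular set in a single quantitative stratum.

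\begin{lemma}\label{lemma:eta}
There is $\eta_0>0$, depending only on $n$, $\lambda$ and $N$, such that if $u\in\cF_N$, $x\in\cS(u)\cap B_{3/4}$ and $\cE(x)\leq\eta_0$, then $x\in\cS^{n-2}_{\eta_0,0}(u)$.
\end{lemma}

\begin{proof}
Otherwise, Theorem \ref{theorem:double} and \eqref{eq:E-scale} provide rescaled solutions $v_i\in\cF_{N_1}$, with $\cE(0)\to0$ and $d(0)\geq2$, whose distance from the $(n-1)$-symmetric cones tends to zero. The limit $H$ of Lemma \ref{lemma:compact} depends on one variable and vanishes at the origin, so it is linear. Theorem \ref{theorem:double}, applied to $v_i$, gives $2\leq W_{j_0}(0)\to1$, which is absurd.
\end{proof}

We treat the two sets together. If $k=n-1$, let $\Sigma(u)=Z(u)$ and $\chi(d)=1$. If $k=n-2$, let $\Sigma(u)=\cS(u)$, with $\chi(d)=(d-1)^2$ for $n\geq3$ and $\chi(d)=d-1$ for $n=2$. Put
\[
\mu_u=\chi(d(\cdot))\,\cH^k|_{\Sigma(u)}.
\]
Let $u\in\cF_N$, with $\cE$ small on $Z(u)$. Then $\Sigma(u)\cap B_{3/4}$ lies in the set $E_0$ of Theorem \ref{theorem:strata} for $\eta=\eta_0$, and $d$ is bounded on it. This proves \eqref{eq:mink}. It also shows that $\mu_u$ is a rectifiable measure in $B_{3/4}$, with
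\begin{equation}\label{eq:ahlfors}
\mu_u(B_r(x)\cap B_{3/4})\leq\Lambda r^k,\qquad\Lambda=\Lambda(n,\lambda,N).
\end{equation}
The dependence on $N$ in \eqref{eq:meas-Z} and \eqref{eq:meas-S} comes from the next result.

\begin{proposition}\label{proposition:usc}
Let $u_i$ and $H$ be as in Lemma \ref{lemma:compact}, and suppose that $\sup_{Z(u_i)}\cE\to0$. If $\mu_{u_i}\to\nu$ weakly in $B_{3/4}$, then $\nu\leq\mu_H$.
\end{proposition}

We need a bound for polynomials, obtained by slicing as in \cite{HS}; the weight $(d-1)^2$ is the intersection multiplicity used in \cite{HHHN,FGJW}. For a compact set $Q$, let $\cI(Q)$ be the invariant measure of the set of $2$-planes that meet $Q$. We normalise it so that $\cI(Q)=\cH^{n-2}(Q)$ when $Q$ lies in an $(n-2)$-plane. Note that $\cI$ is continuous along decreasing sequences of compact sets.

\begin{lemma}\label{lemma:bezout}
Let $k=n-2$, and let $H$ be an $A$-harmonic polynomial of degree $d\geq2$. Then $\mu_H(Q)\leq\chi(d)\cI(Q)$ for every compact set $Q$.
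\end{lemma}

\begin{proof}
By Crofton's formula \cite[3.2.26]{Fed}, it suffices to show that
\[
\sum_{z\in\cS(H)\cap\Pi}\chi(d(z))\leq\chi(d)
\]
for almost every $2$-plane $\Pi$. This statement is invariant under linear changes of variables, so we assume that $A=I$. If $n=2$, it follows by counting the zeros of the holomorphic polynomial $\partial_1H-\ii\partial_2H$.

Let $n\geq3$, and let $P$ be the top degree part of $H$. We recall the observation of Brelot and Choquet that $P$ has no nonconstant, nonnegative factor $g$. Indeed, if $P=gP'$, then orthogonality to polynomials of lower degree gives $0=\int_{\partial B_1}PP'=\int_{\partial B_1}g(P')^2$, which is impossible. A repeated irreducible factor $f$ over $\C$ would produce such a $g$, namely $f\bar f$. Hence $P$ is square-free over $\C$, and its restriction to almost every two-dimensional subspace is a binary form with simple roots. By Euler's identity, the two partial derivatives of this form have no common zero in $\C^2\setminus\{0\}$.

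For $\Pi$ parallel to such a subspace, the two partial derivatives of $H|_\Pi$ therefore have degree $d-1$ and no common factor. At $z\in\cS(H)\cap\Pi$ both vanish with order at least $d(z)-1$, so their intersection multiplicity is at least $(d(z)-1)^2$. B\'ezout's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:usc}]
Consider, along a subsequence, points $x_i\in\Sigma(u_i)$ with $\limsup|x_i|<\frac34$, and integers $j_i\to\infty$. We call $(H',\nu')$ a \emph{limit pair} if $H'$ is a limit at $(x_i,j_i)$, and $\nu'$ is the weak limit of $r_{j_i}^{-k}\mu_{u_i}(x_i+r_{j_i}\cdot)$. Let $\theta_d$ be the supremum of those $\theta$ for which there is a limit pair
\begin{equation}\label{eq:flat-pair}
\big(P,\theta\cH^k|_{V(P)}\big),\quad\text{$P$ homogeneous of degree $d$},\quad\dim V(P)=k.
\end{equation}
We put $\theta_d=0$ if there is no such pair.

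\emph{Step 1: reduction to pairs of the form \eqref{eq:flat-pair}.} Let $(H',\nu')$ be either a limit pair or the pair $(H,\nu)$ of the statement. We show that
\begin{equation}\label{eq:reduction}
\nu'\leq\theta_{d(\cdot)}\,\cH^k|_{\Sigma(H')},
\end{equation}
where $d(\cdot)$ is the vanishing order of $H'$.

Let $z$ be a limit of points $y_i\in\Sigma(u_i)$, rescaled in the case of a limit pair. Since $W_j(y_i)\geq d(y_i)$ for all $j$, Lemma \ref{lemma:compact} or Lemma \ref{lemma:blowup} shows that $d(z)\geq\limsup d(y_i)$. Thus $z\in\Sigma(H')$. Together with \eqref{eq:ahlfors}, this gives $\nu'=\theta(\cdot)\cH^k|_{\Sigma(H')}$ for a bounded function $\theta(\cdot)$.

The set $\Sigma(H')$ is real analytic, of dimension at most $k$. Near $\cH^k$-almost every one of its points $z$, it is a $k$-dimensional manifold on which the vanishing order is constant. The lowest order term $P$ of $H'$ at $z$ then has order $d(z)$ at all points of the tangent space, so this space equals $V(P)$. Suppose also that $z$ is a Lebesgue point of $\theta(\cdot)$, with $\theta(z)>0$. Then the normalised rescalings of $(H',\nu')$ about $z$ converge to $(cP,\theta(z)\cH^k|_{V(P)})$, for some $c>0$. As $z$ lies in the support of $\nu'$, it is a limit of points of $\Sigma(u_i)$. Using these as centres, a diagonal argument shows that the last pair is a limit pair. Hence $\theta(z)\leq\theta_{d(z)}$, which is \eqref{eq:reduction}.

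It remains to prove that $\theta_d\leq\chi(d)$ for all $d$. Suppose that $d$ is the least degree for which this fails. Take a pair \eqref{eq:flat-pair} with $\theta>\chi(d)$, arising from $(x_i,j_i)$.

\emph{Step 2: following the excess density to smaller scales.} At almost every point $y$, the rectifiable measure $\mu_{u_i}$ has an approximate tangent plane with multiplicity $\chi(d(y))$. Choose compact sets $G_i\subset\Sigma(u_i)\cap B_{r_{j_i}}(x_i)$ of such points, so that the measures $\mu_i=\mu_{u_i}|_{G_i}$ satisfy
\[
\Theta_{\mu_i}(B_{r_{j_i}}(x_i))\to\theta.
\]
Limits of rescaled points of $G_i$ lie in $\Sigma(P)=V(P)$. Therefore
\begin{equation}\label{eq:pinched}
\sup_{G_i}|W_{j_i+m}-d|\to0\quad\text{for each }m\in\Z.
\end{equation}
In particular, $d(y)\leq d$ on $G_i$ for large $i$.

Fix a small $\tau\in(0,1)$. Call a ball $B$ of radius $r_j$, $j\geq j_i$, good if $W_{j+1}>d-\tau$ on $G_i\cap3B$. For large $i$ we have $W_{j_i}\leq d+\tau$ on $G_i$. Hence Proposition \ref{proposition:chain} applies to $\mu_i$, with $l=j_i$, $j_*=\infty$, the constant $\Lambda$ of \eqref{eq:ahlfors}, and $b_j$ as in \eqref{eq:bj} with $t=d$. For large $i$, it gives a chain beginning at $B_{r_{j_i}}(x_i)$ all of whose balls satisfy
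\begin{equation}\label{eq:excess}
\Theta_{\mu_i}(B)\geq\theta-C\sqrt\tau>\chi(d).
\end{equation}
Here $C$ is independent of $\tau$ and $i$, and the last inequality holds because $\tau$ is small.

This chain is finite. Otherwise its centres would converge to a point $y$, and its ball of radius $r_j$ would be centred within $3r_j$ of $y$. By \eqref{eq:excess} and compactness, $y\in G_i$. The tangent plane at $y$ would then give $\limsup\Theta_{\mu_i}(B)\leq\chi(d(y))\leq\chi(d)$ along the chain, contrary to \eqref{eq:excess}.

\emph{Step 3: the last ball.} Let $B_i'$ be the last ball, and let $r_{l_i}$ be its radius. There is $y_i\in G_i\cap3B_i'$ with $W_{l_i+1}(y_i)\leq d-\tau$. As $W_{l_i+1}(y_i)\geq1$, we have $d\geq2$, and hence $k=n-2$. By \eqref{eq:pinched}, $l_i-j_i\to\infty$. The predecessor of $B_i'$ is good, so $W_{l_i}>d-\tau$ on $G_i\cap3B_i'$.

Take a limit pair $(H_\tau,\nu')$ at $(y_i,l_i)$. By \eqref{eq:pinched}, monotonicity and the last paragraph,
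\[
F_m^{H_\tau}(0)\leq d\quad\text{for all }m\in\Z,\qquad F_0^{H_\tau}(0)\geq d-\tau\geq F_1^{H_\tau}(0).
\]
Thus $\deg H_\tau=d$, and $0\in\cS(H_\tau)\setminus V(H_\tau)$. It follows that $V(H_\tau)$ is not an $(n-2)$-plane. So $H_\tau$ has order less than $d$ at $\cH^{n-2}$-almost every point. By \eqref{eq:reduction} and the minimality of $d$, we get $\nu'\leq\mu_{H_\tau}$.

Let $\nu_\tau\leq\nu'$ be a weak limit of the rescalings of $\mu_i|_{B_i'}$. It is supported in the compact set
\[
Q_\tau=\overline{B_4}\cap\{F_0^{H_\tau}\geq d-\tau\}.
\]
By \eqref{eq:excess} and Lemma \ref{lemma:bezout}, there is $z_\tau\in\overline{B_3}$ such that
\begin{equation}\label{eq:last}
\Theta_{\nu_\tau}(B_1(z_\tau))\geq\theta-C\sqrt\tau,\qquad\nu_\tau(Q)\leq\chi(d)\,\cI(Q\cap Q_\tau)
\end{equation}
for all compact sets $Q$.

\emph{Step 4: the limit $\tau\to0$.} Along a sequence $\tau\to0$, the associated pairs in $\cA$ converge, $z_\tau\to z_0$, $\nu_\tau\to\nu_0$ weakly, and $H_\tau\to H_0$. Here $H_0$ is a polynomial of degree at most $d$, and it is nonzero by the normalisation of $u_{x,r}$. Any limit $z$ of points of $Q_\tau$, such as the origin, satisfies $F_0^{H_0}(z)\geq d$. Hence $\deg H_0=d$ and $z\in V(H_0)$. Choose an $(n-2)$-plane $L\supset V(H_0)$. By \eqref{eq:last}, for every compact set $Q$,
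\[
\limsup_{\tau\to0}\nu_\tau(Q)\leq\chi(d)\,\cI(Q\cap L)=\chi(d)\,\cH^{n-2}(Q\cap L).
\]
Therefore $\nu_0\leq\chi(d)\cH^{n-2}|_L$, and $\theta\leq\Theta_{\nu_0}(B_1(z_0))\leq\chi(d)$. This contradicts the choice of $\theta$.
\end{proof}

We use two known estimates for a nonconstant harmonic function $h$ in $B_4$, with constants depending only on $n$. The first is the classical bound \cite[Theorem 3.1]{Lin}, in the form
\begin{equation}\label{eq:Lin}
\cH^{n-1}(\{h=0\}\cap B_1)\leq C\Big(1+\log\frac{\sup_{B_4}|h|}{\sup_{B_1}|h|}\Big).
\end{equation}
The second is \cite[Theorem 1.2]{FGJW}. If $n\geq3$, and $s(x)$ is the vanishing order of $\nabla h$ at $x$, then
\begin{equation}\label{eq:FGJW}
\int_{\{\nabla h=0\}\cap B_1}s(x)^2\,d\cH^{n-2}(x)\leq C\Big(\log\frac{\sup_{B_2}|\nabla h|}{\sup_{B_1}|\nabla h|}\Big)^2.
\end{equation}
If $n=2$, Jensen's formula for $\partial_1h-\ii\partial_2h$ bounds $\sum_{x\in B_1}s(x)$ by a constant times the same logarithm.

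\begin{proof}[Proof of Theorem \ref{theorem:meas}]
We have already proved \eqref{eq:mink}. Put $N_*=N^2$ if $k=n-2$ and $n\geq3$, and $N_*=N$ otherwise.

Let $H$ be $A$-harmonic and satisfy \eqref{eq:H-double}. For $x\in Z(H)\cap\overline{B_{1/2}}$, consider the harmonic function $h=H(x+r_{j_0}T_A\cdot)$. The three-ball inequality, iterated a bounded number of times, gives $\sup_{B_4}|h|\leq e^{CN}\sup_{B_1}|h|$, with $C=C(n,\lambda)$. Since $h(0)=0$, it follows that $\sup_{B_2}|\nabla h|\leq e^{CN}\sup_{B_1}|\nabla h|$. Apply \eqref{eq:Lin}, and \eqref{eq:FGJW} or Jensen's formula, at a bounded number of such points $x$. This gives
\[
\mu_H(\overline{B_{1/2}})\leq C_*N_*,\qquad C_*=C_*(n,\lambda).
\]

Suppose that there is no $\delta_N$ for which $\mu_u(B_{1/2})\leq2C_*N_*$ always holds. Then there are normalised solutions $u_i\in\cF_N$ that violate this bound, with $\sup_{Z(u_i)}\cE\to0$. By Lemma \ref{lemma:compact}, \eqref{eq:ahlfors} and Proposition \ref{proposition:usc}, a subsequence satisfies
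\[
2C_*N_*\leq\limsup_{i\to\infty}\mu_{u_i}(\overline{B_{1/2}})\leq\mu_H(\overline{B_{1/2}})\leq C_*N_*.
\]
This contradiction proves the theorem.
\end{proof}

\section{Optimality of Square Dini Condition}\label{section:sharp}

In this section we show that \eqref{eq:sqDini} cannot be weakened, even for linear equations.

\begin{theorem}\label{theorem:sharp}
Let $\omega$ be any modulus of continuity, and let $1\leq k\leq n-1$. There are a symmetric matrix field $a$ on $B_1$, with
\[
\tfrac12I\leq a\leq2I,\qquad|a(x)-a(y)|\leq\omega(|x-y|),
\]
a solution $u$ to $\ddiv(a\nabla u)=0$, and a set $\Gamma'\subset\cS^k(u)\cap B_{1/2}$ on which $d=n-k$, with the following properties. For all $B_r(x)\subset B_1$ we have $u_{x,r}\in\cF_N$, where $N=N(n)$, and
\begin{enumerate}[(i)]
\item if $\int_0^1\omega(r)^2\,dr/r=\infty$, then $\Gamma'$ does not have $\sigma$-finite $\cH^k$-measure;
\item if $\int_0^1\omega(r)\,dr/r=\infty$, then $\Gamma'$ cannot be covered by countably many $k$-dimensional $C^1$-manifolds.
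\end{enumerate}
\end{theorem}

\begin{remark}
The cases $k=n-1$ and $k=n-2$ concern $Z(u)$ and $\cS(u)$ respectively. Since $\omega$ may be multiplied by a small constant, smallness of the oscillation does not help. For a broken example, take $a_+=a$, $a_-=\kappa a$ and the function $u^+-\kappa^{-1}u^-$, with $\kappa$ constant.
\end{remark}

We first construct a quasicircle. Let $c_j=\omega(16^{-j})$ for $j\geq0$, and call $j$ a \emph{record} if $2^jc_j\geq2^lc_l$ for all $l\leq j$. Put $b_j=\e c_j$ for records, and $b_j=0$ otherwise. Here $\e(1+\omega(1))$ is a small absolute constant. For every $j$ there is a record $l\leq j$ with $c_j\leq2^{l-j}c_l$. Hence
\begin{equation}\label{eq:diverge}
\int_0^1\omega(r)^s\,\frac{dr}r=\infty\quad\Longrightarrow\quad\sum_jb_j^s=\infty\qquad(s=1,2).
\end{equation}
In the upper half-plane, define holomorphic functions $S$ and $\Psi$ by
\[
S(z)=2\sum_{j\geq0}\log\big(1+b_je^{\ii4^jz}\big),\qquad\Psi'=e^S.
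\]
We extend $\Psi$ to the lower half-plane by the classical formula (see \cite{BP})
\[
\Psi(z)=\Psi(\bar z)+(z-\bar z)\Psi'(\bar z).
\]

\begin{lemma}\label{lemma:qc}
The map $\Psi$ extends to a $2$-quasiconformal homeomorphism of $\C$. For $z\neq z'$, with $r=|z-z'|$, $Y=|\im z|+r$ and $\zeta=\re z+\ii Y$, we have
\begin{equation}\label{eq:distortion}
|\Psi(z')-\Psi(z)-\Psi'(\zeta)(z'-z)|\leq C\e\,\omega(Y)\,r|\Psi'(\zeta)|.
\end{equation}
The Beltrami coefficient of $\Psi^{-1}$ has modulus of continuity $C\e\omega$ on $\Psi(B_{1/4})$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For $0<Y\leq1$, let $j=j(Y)$ be the largest record with $4^jY\leq1$. We claim that, for $x\in\R$ and $0<y\leq Y$,
\begin{equation}\label{eq:S}
y|S'(x+\ii y)|+y^2|S''(x+\ii y)|\leq C\e\,\omega(4^{-j}Y),\qquad|\Psi'(x+\ii Y)|\geq c\,4^{-j}.
\end{equation}
The first expression is at most $C\sum_lb_l(4^ly+16^ly^2)e^{-4^ly}$. Since $j$ is a record, the terms with $l\leq j$ contribute at most $Cb_j4^jY\leq C\e\omega(4^{-j}Y)$. If $l>j$ and $b_l\neq0$, then $4^{-l}<Y$, and so $b_l\leq\e\omega(4^{-j}Y)$. This proves the first inequality. For the second, write $\Psi'$ as a product. Each factor with $l\leq j$ has modulus at least $\frac14$. The remaining nontrivial factors have $4^lY>1$, so their product is bounded below.

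It follows that $y|S'(x+\ii y)|\leq C\e\omega(Y)$ for $0<y\leq Y$. This also holds for $Y>1$, since $b_l\leq\e\omega(1)$. In the lower half-plane, $\partial_z\Psi=\Psi'(\bar z)$ and $\partial_{\bar z}\Psi=(z-\bar z)S'(\bar z)\Psi'(\bar z)$. For $|s-\re z|\leq Y$ and $0<|t|\leq Y$, we have $|S(s+\ii|t|)-S(\zeta)|\leq C\e\omega(Y)\log(eY/|t|)$, and therefore
\[
|\partial_z\Psi(s+\ii t)-\Psi'(\zeta)|+|\partial_{\bar z}\Psi(s+\ii t)|\leq C\e\,\omega(Y)\Big(\frac Y{|t|}\Big)^{1/2}|\Psi'(\zeta)|.
\]
In particular, $\Psi$ extends continuously across $\R$. If $r\leq Y/4$, we integrate this bound along the segment from $z$ to $z'$, on which $|t|\geq Y/2$. Otherwise we join $z$ to $z'$ by two vertical segments and a horizontal one at height $Y$. Either way we obtain \eqref{eq:distortion}, and so $\Psi$ is injective. It is absolutely continuous on lines, and $|\partial_{\bar z}\Psi|\leq\frac13|\partial_z\Psi|$. Hence it is $2$-quasiconformal on $\C$, and thus onto.

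The Beltrami coefficient of $\Psi^{-1}$ at $\Psi(z)$ is $\vartheta(z)=-\partial_{\bar z}\Psi/\overline{\partial_z\Psi}$. It vanishes for $\im z\geq0$, and
\[
\vartheta(z)=-(z-\bar z)S'(\bar z)e^{2\ii\im S(\bar z)}\quad\text{for }\im z<0.
\]
Let $z,z'\in B_{1/4}$, so that $Y\leq1$. By \eqref{eq:S}, $|\vartheta|+|t||\nabla\vartheta|\leq C\e\omega(4^{-j}Y)$ at all heights $t$ with $0<|t|\leq Y$. In both of the above cases we get
\[
|\vartheta(z)-\vartheta(z')|\leq C\e\frac rY\omega(4^{-j}Y)\leq C\e\,\omega(4^{-j}r).
\]
By \eqref{eq:distortion} and \eqref{eq:S}, $|\Psi(z)-\Psi(z')|\geq c4^{-j}r$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sharp}]
Normalise $\Psi(0)=0$, and let $f=\Psi^{-1}$ and $g=\im f$. The nodal set of $g$ is the curve $\Gamma=\Psi(\R)$. The function $g$ solves $\ddiv(a_0\nabla g)=0$, where $a_0=(\det Df)(Df^TDf)^{-1}$; see \cite[Chapter 16]{AIM}. This matrix is a smooth function of the Beltrami coefficient of $f$, and equals $I$ where that coefficient vanishes. Put
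\[
u(x)=g(x_1,x_2)\,x_3\cdots x_{n-k+1},\qquad a=\operatorname{diag}(a_0,I),\qquad\Gamma'=\Gamma\times\{0\}^{n-k-1}\times\R^{k-1},
\]
where $u=g$ if $k=n-1$. Then $\ddiv(a\nabla u)=0$. By Lemma \ref{lemma:qc}, the bounds on $a$ hold in a small ball about the origin, and they persist when this ball is rescaled to $B_1$. It therefore suffices to verify the other properties in arbitrarily small balls about the origin.

Quasisymmetry of $f$ gives $\sup_{2B}|g|\leq C\sup_B|g|$ for every disc $B$. The product $u$ inherits this property, and local boundedness turns it into doubling in $L^2$, with $N=N(n)$. By \eqref{eq:distortion} and \eqref{eq:S}, for each $x\in\R$ we have, as $r\to0$,
\begin{equation}\label{eq:Psi-blowup}
\frac{\Psi(x+rz)-\Psi(x)}{r\Psi'(x+\ii r)}\to z\ \text{ locally uniformly},\qquad|\Psi'(x+\ii r)|=r^{o(1)}.
\end{equation}
Hence $g$ has order one on $\Gamma$, and its blow-ups there are nonzero linear functions. On $\Gamma'$, the order of $u$ is thus $n-k$, and each blow-up is a product of $n-k$ independent linear functions. So $\Gamma'\subset\cS^k(u)$.

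To prove (i), consider the Riesz product on $\R$,
\[
d\mathfrak m=\prod_{j\geq0}\frac{|1+b_je^{\ii4^jx}|^2}{1+b_j^2}\,dx=\prod_{j\geq0}\Big(1+\frac{2b_j}{1+b_j^2}\cos4^jx\Big)dx.
\]
The factors with $j>l$ define a measure of period $2\pi4^{-l-1}$ and mean one. In particular, $\mathfrak m$ gives positive mass to every open interval. If $4^{-l-1}<r\leq4^{-l}$, then $\prod_{j\leq l}|1+b_je^{\ii4^js}|^2$ is comparable to $|\Psi'(x+\ii r)|$ for $s\in[x,x+r]$. Using \eqref{eq:distortion}, we find that
\[
\mathfrak m([x,x+r])\leq\frac{Cr|\Psi'(x+\ii r)|}{\prod_{j\leq l}(1+b_j^2)}\leq\frac{C|\Psi(x+r)-\Psi(x)|}{\prod_{j\leq l}(1+b_j^2)}.
\]
By \eqref{eq:diverge}, the denominator tends to infinity as $r\to0$. Consider the measure on $\Gamma'$ given by the product of $\Psi_*\mathfrak m$ and Lebesgue measure on $\R^{k-1}$. It assigns mass $o(s^k)$ to sets of diameter $s$, locally uniformly. Hence it vanishes on all sets of $\sigma$-finite $\cH^k$-measure. It is positive on every neighbourhood of the origin, and (i) follows.

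To prove (ii), take $x\in2\pi4^{-l}(\Z+\frac13)$ for some $l\geq0$. Such points are dense in $\R$, and $e^{\ii4^jx}=e^{2\pi\ii/3}$ for $j\geq l$. By \eqref{eq:diverge}, $\im S(x+\ii r)\to\infty$ as $r\to0$. By \eqref{eq:Psi-blowup}, every direction in $\R^2$ is then a limit of secant directions of $\Gamma$ at $\Psi(x)$. Thus, at a dense set of points of $\Gamma'$, the limits of secant directions span a space of dimension $k+1$. No nonempty relatively open subset of $\Gamma'$ can therefore lie in a $k$-dimensional $C^1$-manifold. Since manifolds are $\sigma$-compact, Baire's theorem gives (ii).
\end{proof}

\begin{remark}
At the points $x$ used in (ii), we also have $\re S(x+\ii r)\to-\infty$. Hence $g$ is not Lipschitz near $\Psi(x)$, and it has infinitely many blow-ups there. If $\omega$ satisfies \eqref{eq:sqDini} but not the Dini condition, Theorem \ref{theorem:sing} and Corollary \ref{corollary:meas} nevertheless apply to these solutions.
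\end{remark}

\begin{thebibliography}{99}
\bibitem{ABL} J. M. Anderson, J. Becker and F. D. Lesley, \emph{On the boundary correspondence of asymptotically conformal automorphisms}, J. London Math. Soc. 38 (1988).
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.
\bibitem{AT} J. Azzam and X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. 25 (2015).
\bibitem{BP} J. Becker and Ch. Pommerenke, \emph{Schlichtheitskriterien und Jordangebiete}, J. Reine Angew. Math. 354 (1984).
\bibitem{Car} L. Carleson, \emph{On mappings, conformal at the boundary}, J. Analyse Math. 19 (1967).
\bibitem{CNV} J. Cheeger, A. Naber and D. Valtorta, \emph{Critical sets of elliptic equations}, Comm. Pure Appl. Math. 68 (2015).
\bibitem{ENV} N. Edelen, A. Naber and D. Valtorta, \emph{Quantitative Reifenberg theorem for measures}, arXiv:1612.08052.
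\bibitem{FJK} E. Fabes, D. Jerison and C. Kenig, \emph{Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure}, Ann. of Math. 119 (1984).
\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{FGJW} B. Foster, J. Greilhuber, X. Jiang and Zhehui Wang, \emph{Sharp upper bounds for critical sets of harmonic functions}, arXiv:2612.11442.
\bibitem{Han} Q. Han, \emph{Singular sets of solutions to elliptic equations}, Indiana Univ. Math. J. 43 (1994).
\bibitem{HHL} Q. Han, R. Hardt and F.-H. Lin, \emph{Geometric measure of singular sets of elliptic equations}, Comm. Pure Appl. Math. 51 (1998).
\bibitem{HL} Q. Han and F.-H. Lin, \emph{On the geometric measure of nodal sets of solutions}, J. Partial Differential Equations 7 (1994).
\bibitem{HHHN} R. Hardt, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and N. Nadirashvili, \emph{Critical sets of solutions to elliptic equations}, J. Differential Geom. 51 (1999).
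\bibitem{HS} R. Hardt and L. Simon, \emph{Nodal sets for solutions of elliptic equations}, J. Differential Geom. 30 (1989).
\bibitem{HJ} Y. Huang and W. Jiang, \emph{Volume estimates for singular sets and critical sets of elliptic equations with H\"older coefficients}, arXiv:2309.08089.
\bibitem{JW} W. Jiang and J. Wang, \emph{Geometric sets of elliptic equations with Dini coefficients}, arXiv:2609.17224.
\bibitem{Kim} S. Kim, \emph{Nodal sets for broken quasilinear partial differential equations with Dini coefficients}, arXiv:2006.13366.
\bibitem{KLS} S. Kim, K.-A. Lee and H. Shahgholian, \emph{Nodal sets for ``broken'' quasilinear PDEs}, arXiv:1705.10910.
\bibitem{Lin} F.-H. Lin, \emph{Nodal sets of solutions of elliptic and parabolic equations}, Comm. Pure Appl. Math. 44 (1991).
\bibitem{Mil} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974).
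\bibitem{NV1} A. Naber and D. Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. 70 (2017).
\bibitem{NV2} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. 185 (2017).
\bibitem{SZ} Z. Shen and J. Zhuge, \emph{A near-quadratic bound for critical sets of harmonic functions}, arXiv:2611.29500.
\bibitem{Toro} T. Toro, \emph{Geometric conditions and existence of bi-Lipschitz parameterizations}, Duke Math. J. 77 (1995).
\bibitem{WZ} Zhiwei Wang and J. Zhu, \emph{Bounds of singular sets for elliptic equations in $C^{1,Dini}$ domains with singular potentials}, arXiv:2609.21988.
\end{thebibliography}

\end{document}
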